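\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\theenumi}{\roman{enumi}}

\title{Completely exceptional non-dissipative electromagnetic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A nonlinear electromagnetic medium is \emph{completely exceptional},
or shock-free, if no wave in it has a speed that depends on its own
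amplitude. We determine all media in four dimensions that
\begin{enumerate}
\item are non-dissipative,
\item have positive energy,
\item are completely exceptional.
\end{enumerate}
No metric and no symmetry is assumed, and birefringence is allowed.
These media are algebraic and depend on $52$ parameters. Each is cut
out by three quadrics from a Lagrangian subspace of
$\R^{5,5}\otimes\R^2$. Among the birefringent ones, we identify those
with a double light cone, those that are Lorentz invariant, and those
that are also duality invariant.
\end{abstract}

\maketitle

In pre-metric electrodynamics \cite{HO}, a homogeneous non-dissipative
medium is described by a function $L(F)$ of the field strength $F$.
Small waves on a constant background $F$ see a linear skewon-free
medium $\kappa_F$, the Hessian of $L$, and their speeds are recorded by
the Fresnel surface of $\kappa_F$. A basic problem is to find the media
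whose wave speeds behave in a prescribed way. For a single tensor
$\kappa$, Favaro and Bergamin \cite{FB} solved this problem when the
Fresnel surface is one light cone, and Dahl \cite{Dahl} solved it when
the surface is a union of two.

For a nonlinear medium, the most important question of this kind
concerns the dependence of speed on amplitude. Usually such a
dependence is present, and waves steepen into shocks. If it is absent
for every background, direction and polarisation, the medium is
\emph{completely exceptional} in the sense of Lax \cite{Lax}. This
property is also called total linear degeneracy, or the null condition
on every background. Linear media and Born--Infeld electrodynamics are
the standard examples. Which other media have it?

For Lorentz invariant $L$ this question goes back to Boillat
\cite{Bo66,Bo70}, who obtained a general exceptional Lagrangian in that
class, with the Born--Infeld Lagrangian as a special case. The Lorentz
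invariant theories without birefringence are listed in
\cite{Bo70,Pl,RT}, and the duality invariant ones among them in
\cite{DMS}. For the birefringent case, McCarthy and Sar{\i}o\u{g}lu
\cite{MS} wrote out the third order equations for $L$ and left them
unsolved, both with and without duality invariance. In all this work
$L$ is a function of two invariants, and the Fresnel polynomial splits
into two quadrics \cite{OR}. Without a metric, $L$ is a function of six
variables, and the Fresnel surface is in general an irreducible Kummer
quartic \cite{Ba,BFIH}. We know of no earlier classification in that
setting.

Theorem \ref{thm:main} gives the classification for all media of
positive energy. To describe it, recall that the polarisations of a
linear medium $\kappa$ are the solutions of
\[
 \ip ff=\ip f{\kappa f}=\ip{\kappa f}{\kappa f}=0
\]
in the space $\R^{3,3}$ of $2$-forms. The theorem says that the states
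of an exceptional \emph{nonlinear} medium are parametrised by the
solutions of the same three equations for a self-adjoint operator $A$
on $\R^{5,5}$, or for a limit of such operators. For general $A$, the
value $L(F)$ is found by requiring that
\[
 \lambda\mapsto\ip{x}{(A-\lambda)^{-1}x},\qquad
 x=\bigl(1,0,F,\tfrac12\ip FF,L\bigr),
\]
has a double zero. Thus the group $O(5,5)$ acts on the solutions of the
problem. Every birefringent linear medium of positive energy, for
instance every biaxial crystal, is the linearisation of a
$24$-parameter family of exceptional media. Imposing symmetry becomes a
matter of linear algebra, and Corollaries \ref{cor:lor} and
\ref{cor:dual} solve the two systems of \cite{MS} under our hypothesis.
With duality invariance, the birefringent solutions are the ModMax
theory and its Born--Infeld deformation \cite{BLST,BLST2}, together with
their other real forms and limits.

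The proof runs as follows. Exceptionality forces the cubic Taylor term
of $L$ into the ideal generated by the three quadrics above.
Differentiating this condition leaves $18$ free coefficients at order
three, $6$ at order four, and none after that. We then construct an
exceptional medium for every choice of these coefficients. Media
without birefringence need a separate argument, and an algebraicity
argument joins the local results.

Several of the ideas come from geometry. The count at orders three,
four and five is modelled on Fubini's characterisation of quadrics and
on Landsberg's Monge system for intersections of quadrics \cite{La}.
The lift to ten dimensions is that of Lie sphere geometry \cite{Ce},
which Ferapontov has applied to Hamiltonian systems in one space
dimension \cite{Fe}. The case without birefringence is a complex
version of Pinkall's description of Dupin cyclides \cite{Pi}. For
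scalar equations, linear degeneracy is related to quadratic line
complexes in \cite{FM}.

The result has two limitations. The global statement requires that
$\kappa_F$ has no real eigenvalues. Positive energy implies this, and
without it we obtain only a local result for generic $\kappa_F$.
Also, exceptionality is a statement about single waves. We do not claim
that interacting waves remain smooth for all time.

\section{Nonlinear Maxwell's equations}

Let $W$ be the space of constant $2$-forms on $\R^4$. We fix a volume
form and write $u\wedge v=\ip uv\operatorname{vol}$. This is a
symmetric bilinear form of signature $(3,3)$. Bilinear forms are
extended complex bilinearly to complexifications.

\subsection{Non-dissipative media}
A \emph{medium} is a smooth function $L$ on a connected open set
$U\subset W$. Its excitation $G\colon U\to W$ is defined by
$dL=\ip G{dF}$, and the source-free Maxwell's equations for a field
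$F\colon\R^4\to U$ are
\begin{equation}\label{eq:max}
 dF=0,\qquad d\,G(F)=0 .
\end{equation}
The derivative $\kappa=\kappa_F$ of $G$ at $F\in U$ is self-adjoint,
that is, skewon-free.

A time coordinate $x^0$ splits each $f\in W$ into electric and magnetic
parts $f_E$ and $f_B$. The medium has \emph{positive energy} at $F$ if,
for some choice of linear coordinates and orientation,
\begin{equation}\label{eq:energy}
 \ip{f_E-f_B}{\kappa f}=\ip{f_E}{\kappa f_E}-\ip{f_B}{\kappa f_B}>0
 \quad\text{for all } f\ne0 .
\end{equation}
This says that the energy density has a positive definite Hessian as a
function of $(\mathbf D,\mathbf B)$. Since $\ip{f_E-f_B}f=0$,
\emph{positive energy implies that $\kappa$ has no real eigenvalue}.
Only this consequence is used in the proofs. It singles out
Metaclasses I--III of \cite{SWW,Dahl}.

If $\kappa$ has no real eigenvalue, then $W_\C=W_+\oplus W_-$, where
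$W_\pm$ are the sums of the generalised eigenspaces for the upper and
lower half-planes. These spaces are three-dimensional, orthogonal and
conjugate to each other. If $\kappa|_{W_+}$ is scalar, then $\kappa$
is a combination of the identity and the Hodge star of a Lorentz
metric, and the Fresnel surface is a single light cone \cite{HO,FB}. In
every other case we call $\kappa$ \emph{birefringent}. Unlike in
\cite{Dahl}, this does not mean that the Fresnel polynomial factorises.

\subsection{Polarisations}
A \emph{polarisation} at $F$ is a non-zero $f\in W$ such that
$\xi\wedge f=\xi\wedge\kappa f=0$ for some covector $\xi\ne0$. Put
\[
 Q_j(f)=\ip f{\kappa^jf},\qquad
 Q=\begin{pmatrix}Q_0&Q_1\\Q_1&Q_2\end{pmatrix}.
\]
A $2$-form is decomposable exactly when it is null, and two
decomposable forms have a common factor exactly when they are
orthogonal. Hence the polarisations are the non-zero real solutions of
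$Q(f)=0$.

\begin{definition}
A medium is \emph{exceptional} if, for all $F$ in a dense open subset
of $U$,
\begin{equation}\label{eq:exc}
 D^3L_F(f,f,f)=0\quad\text{for every polarisation $f$ at $F$.}
\end{equation}
A \emph{travelling wave} is a smooth curve $\gamma$ in $U$ such that
$\xi\wedge\gamma'=\xi\wedge(G\circ\gamma)'=0$ for a constant covector
$\xi\neq0$.
\end{definition}

A travelling wave gives an exact solution $\gamma(\phi(\xi_ix^i))$ of
\eqref{eq:max} for every smooth profile $\phi$. To compare
\eqref{eq:exc} with the condition of Lax, let $\xi=k-c\,dx^0$ for a
fixed spatial covector $k$, and suppose that the speed $c$ and the
polarisation $f=\xi\wedge\alpha$ depend smoothly on $F$.
Differentiating $Q_1(f)=0$ in the direction $f$ gives
\[
 D^3L(f,f,f)=2\,dc(f)\,\ip{dx^0\wedge\alpha}{\kappa f}.
\]
The expression in \eqref{eq:energy} equals $-2c$ times the last
factor. So for positive energy, \eqref{eq:exc} reads $dc(f)=0$.

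For a self-adjoint $\kappa$, let $Y=\{f\in W_\C:Q(f)=0\}$. We call a
polarisation \emph{simple} if $dQ_0,dQ_1,dQ_2$ are linearly independent
there. We call $\kappa$ \emph{regular} if every irreducible component
of $Y$ contains a simple polarisation.

\begin{proposition}\label{prop:reg}
If $\kappa$ has no real eigenvalue and is birefringent, then it is
regular.
\end{proposition}

\begin{proof}
Every component of $Y$ has dimension at least $3$, so subsets of
dimension at most $2$ may be ignored. The non-scalar $3\times3$ matrix
$\kappa|_{W_+}$ is either cyclic or has a two-dimensional eigenspace.

In the first case $\kappa$ is cyclic. We identify $W$ with
$\R[X]/(\chi)$, where $\chi$ is the characteristic polynomial and
$\kappa$ is multiplication by $X$. Then $\ip fg=\theta(\delta fg)$,
where $\theta$ is the coefficient of $X^5$ and $\delta$ is a unit.
Since $\chi$ has no real root, every unit is a square. Changing the
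cyclic vector, we may assume that $\delta=1$. Now $f\in Y$ if and only
if $f^2$ is represented by a polynomial $h$ of degree at most $2$.

The units in $Y$ form an unramified covering of the set of those
$h\in\C^3$ with $h(\lambda)\ne0$ for all roots $\lambda$ of $\chi$. The
sheets correspond to the choices of sign for the numbers $f(\lambda)$.
The planes $h(\lambda)=0$ are distinct, so a small loop around one of
them changes just one sign. The covering is therefore connected, and
the units form an irreducible subset of $Y$. It contains the simple
polarisation $f=1$.

It remains to show that the non-units form a set of dimension at most
$2$. If $f$ vanishes only at simple roots of $\chi$, then $h$ lies in
one of the above planes and determines $f$ up to signs. If $f$ vanishes
at a multiple root $\lambda$, then $h=c(X-\lambda)^2$. The multiplicity
is $2$ or $3$. So for $c\ne0$, the polynomial $h$ determines $f$ up to
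signs and the top Taylor coefficient at $\lambda$. For $c=0$ there is
one free coefficient for each multiple root, and there are at most two
such roots.

In the second case $\kappa f_+=\lambda f_++\ip{f_+}e e$ on $W_+$, for
some non-zero $e\in W_+$. Replacing $\kappa$ by
$(\kappa-\re\lambda)/\im\lambda$ does not change the span of the $Q_j$,
so we may take $\lambda=i$. The remaining eigenvalue $\mu=i+\ip ee$ has
$\im\mu>0$. Put $\nu=i+\mu$. For $f=f_++f_-$ let
$r_\pm=\ip{f_\pm}{f_\pm}$, $s_+=\ip{f_+}e$ and $s_-=\ip{f_-}{\bar e}$.
Then
\[
 Q_0=r_++r_-,\quad Q_1=i(r_+-r_-)+s_+^2+s_-^2,\quad
 Q_0+Q_2=\nu s_+^2+\bar\nu s_-^2 .
\]
The points of $Y$ with $s_+=0$ satisfy $r_\pm=s_\pm=0$ and form a set
of dimension $2$. At the other points $(s_+,s_-)=t(c,\bar c)$, where
$t\ne0$ and $c$ is one of two fixed numbers with $c^2=\pm i\bar\nu$.
For each sign, these points are $t(g_++g_-)$ with $g_+\in\Gamma$ and
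$g_-\in\bar\Gamma$, where
\[
 \Gamma=\{g\in W_+:\ip ge=c,\ \ip gg=\pm i\im\nu\}.
\]
No $g\in\Gamma$ is a multiple of $e$. Otherwise
$\ip ee=c^2/\ip gg=\bar\nu/\im\nu$, and so $\im\mu=0$. Hence $\Gamma$
is a smooth central conic if $\ip ee\ne0$, and a parabola if
$\ip ee=0$. In both cases it is irreducible. Thus $Y$ has two
components, and each contains real points $g+\bar g$. At such a point
$dr_\pm,ds_\pm$ are independent and $s_+\ne0$, so the point is simple.
\end{proof}

The next proposition controls the Taylor coefficients of an exceptional
medium.

\begin{proposition}\label{prop:ideal}
Let $\kappa$ be regular, let $\mathcal I$ be the ideal generated by
$Q_0,Q_1,Q_2$, and let $R$ be a real homogeneous polynomial on $W$.
\begin{enumerate}
\item If $R$ is a cubic that vanishes at all simple polarisations, then
$R=\sum a_jQ_j$ for unique real linear forms $a_j$.
\item If $R$ is a quartic whose first derivatives lie in $\mathcal I$,
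then $R$ is in a unique way a real quadratic form in $Q_0,Q_1,Q_2$.
\item If $R$ is a quintic whose second derivatives lie in $\mathcal I$,
then $R=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By regularity, $\mathcal I$ defines a generically reduced complete
intersection. A complete intersection has no embedded components, so
$\mathcal I$ is radical. Near a simple polarisation the real points of
$Y$ form a $3$-manifold, so the simple polarisations are Zariski dense
in $Y$. This gives existence in (i). Uniqueness holds because the
relations among a regular sequence of quadrics are generated by the
trivial ones, whose coefficients have degree two.

In (ii) and (iii), Euler's identity shows that $R$ and its first
derivatives lie in $\mathcal I$. Write $R=\sum b_jQ_j$. On $Y$ we have
$\sum b_j\,dQ_j=0$, so $b_j\in\mathcal I$. Thus
$R=\sum c_{jk}Q_jQ_k$ with $c_{jk}=c_{kj}$ homogeneous of degree
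$\deg R-4$. This proves (ii), since the $Q_j$ are algebraically
independent. In (iii), the Hessian of $R$ on $Y$ is
$2\sum c_{jk}\,dQ_j\,dQ_k$, and it vanishes. So the linear forms
$c_{jk}$ lie in $\mathcal I$, and they are zero.
\end{proof}

\subsection{Representing a medium in ten dimensions}\label{sec:ten}
Let $V=\R^2\oplus W\oplus\R^2$, with the form of signature $(5,5)$
\[
 \ip{(p,u,q)}{(p',u',q')}=\ip u{u'}-p\cdot q'-q\cdot p' .
\]
We write a pair $z=(z_1,z_2)\in V^2$ as $(M,w,N)$. Here $w\in W^2$, and
the columns of the $2\times2$ matrices $M$ and $N$ are the first and
last components of $z_1,z_2$. Matrices act on pairs from the right. Let
$[z,z']$ be the matrix with entries $\ip{z_i}{z_j'}$, so that
\[
 [z,z']=[w,w']-M^tN'-N^tM'.
\]
We call $z$ \emph{null} if $[z,z]=0$. The formula
\[
 \omega(z,z')=[z,z']_{12}-[z,z']_{21}
\]
defines a symplectic form on $V^2$. A \emph{Lagrangian subspace} is a
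ten-dimensional subspace $K\subset V^2$ on which $\omega$ vanishes. An
example is the graph of a self-adjoint operator on $V$. If $K$ is
Lagrangian, so is $Kh$ for every $h\in GL_2(\R)$.

To a medium $L$ we attach the pair $Z(F)=(x(F),y(F))$ given by
\[
 Z=\left(I,\ (F,G),\
 \begin{pmatrix}\frac12\ip FF&\ip FG-L\\ L&\frac12\ip GG\end{pmatrix}
 \right).
\]
Direct calculation gives
\begin{equation}\label{eq:Z}
 [Z,Z]=0,\qquad [Z,dZ]=0,\qquad [dZ(f),dZ(f)]=Q(f).
\end{equation}

\begin{definition}
A \emph{frame at $F$} is a pair $Z(F)M$ with $M\in GL_2(\R)$. A
Lagrangian subspace $K$ \emph{represents} $L$ if it contains a frame at
every $F$ in a dense open subset of $U$.
\end{definition}

The linear map $M\mapsto Z(F)M\bmod K$ has locally constant rank on a
dense open set. So on a dense open set the frames in $K$ can locally be
chosen smoothly.

Conversely, let $z=(M,w,N)$ be a smooth family of null elements of a
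Lagrangian subspace, with $M$ invertible. Put
\begin{equation}\label{eq:read}
 (F,G)=wM^{-1},\qquad L=(NM^{-1})_{21}.
\end{equation}
The symmetric part of $[z,dz]$ vanishes because $z$ is null, and the
antisymmetric part vanishes because $\omega(z,dz)=0$. Hence
$[zM^{-1},d(zM^{-1})]=0$, and the $(2,1)$ entry of this equation is
\begin{equation}\label{eq:contact}
 dL=\ip G{dF}.
\end{equation}
If $F$ is a coordinate on the family, it follows that $L$ is a medium
with excitation $G$, and that $z$ is a frame at $F$.

We will often \emph{normalise} at a point $F_0$. Write
$Z(F_0)=(I,w_0,N_0)$ with $w_0=(F_0,G_0)$. Since
$N_0+N_0^t=[w_0,w_0]$, the map
\[
 (p,u,q)\mapsto
 \bigl(p,\ u-w_0p,\ q-(\ip{F_0}u,\ip{G_0}u)^t+N_0^tp\bigr)
\]
is an isometry of $V$. It takes the frames of $L$ to those of the
medium $f\mapsto L(F_0+f)-L(F_0)-\ip{G_0}f$. We may therefore assume
that $F_0=0$, $L(0)=0$ and $G(0)=0$. Then $Z(0)=z_0:=(I,0,0)$.

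Let $\Sym$ be the space of real symmetric $2\times2$ matrices with the
trace form, and let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The
pairs $z$ with $\omega(z_0,z)=0$ are
\begin{equation}\label{eq:chart}
 z=(tI-mJ,\ (u,v),\ n),\qquad t\in\R,\quad u,v\in W,\quad m,n\in\Sym .
\end{equation}
On these pairs,
\begin{equation}\label{eq:omega}
 \omega(z,z')=\ip u{v'}-\ip v{u'}+\tr(nm')-\tr(mn').
\end{equation}
Every quadratic form on $W\oplus\Sym$ can be written as
\[
 \Phi(u,n)=\tfrac12\ip u{\kappa u}+\tr(a(u)n)+b(n),
\]
where $\kappa$ is self-adjoint, $a\colon W\to\Sym$ is linear, and $b$
is a quadratic form. By \eqref{eq:omega}, the pairs \eqref{eq:chart}
with $v=\partial\Phi/\partial u$ and $m=\partial\Phi/\partial n$ form a
Lagrangian subspace $K_\Phi$. It contains $z_0$.

\begin{proposition}\label{prop:family}
Near $z_0$, the null elements of $K_\Phi$ form a $7$-manifold. They are
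frames of a medium $L_\Phi=L_{\kappa,a,b}$ defined near $0$, and they
include a smooth frame at each point. Moreover,
\begin{align*}
 L_{\kappa,a,b}&=\tfrac12\ip F{\kappa F}
   +\tfrac12\tr\bigl(a(F)Q(F)\bigr)+O(|F|^4),\\
 L_{\kappa,a,b}&=L_{\kappa,a,0}+\tfrac14b(Q(F))+O(|F|^5),
\end{align*}
where $Q$ is formed with the constant tensor $\kappa$.
\end{proposition}

\begin{proof}
By scaling we may take $t=1$. With $w=(u,v)$, the null condition is
\[
 2n+Jmn-nmJ=[w,w].
\]
By the implicit function theorem it has a unique small solution
$n=\frac12Q(u)+O(|u|^3)$. In \eqref{eq:read} we have $F=u+O(|u|^2)$, so
$F$ is a coordinate, and we obtain a medium $L_\Phi$. If $a=0$ and
$b=0$, then $M=I$ and $L_\Phi=\frac12\ip F{\kappa F}$.

Now let $\Phi$ depend on a parameter, and denote by a dot the
derivative at fixed $F$. Equation \eqref{eq:omega} gives
$\omega(z,\dot z)=2\dot\Phi(u,n)$. On the other hand, $[Z,\dot Z]$ is
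antisymmetric with $(2,1)$ entry $-\dot L$. Since $z=ZM$, we get
$[z,\dot z]=\dot L\,M^tJM=\dot L\det(M)J$. Hence
\[
 \dot L=\dot\Phi(u,n)/\det M .
\]
Here $u=F+O(|F|^2)$, $n=\frac12Q(F)+O(|F|^3)$ and $\det M=1+O(|F|)$.
Both expansions follow by integrating, first along $(\kappa,\tau a,0)$
and then along $(\kappa,a,\tau b)$, for $0\le\tau\le1$.
\end{proof}

The next proposition takes us from local to global representations. No
analyticity is assumed in it.

\begin{proposition}\label{prop:glue}
Suppose that each point in a dense subset of $U$ has a neighbourhood on
which $L$ is represented by some Lagrangian subspace. Then $L$ is real
analytic and algebraic on $U$, and each of these subspaces represents
$L$ on all of $U$.
\end{proposition}

\begin{proof}
For a Lagrangian subspace $K$, consider the set of all
$(F,L)\in W\times\R$ that \eqref{eq:read} produces from null elements
of $K$. It has empty interior, by \eqref{eq:contact} and Sard's theorem
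applied to a stratification of the null elements. By the
Tarski--Seidenberg theorem, it is described by sign conditions on
polynomials whose number and degrees are bounded independently of $K$.
The product of the non-zero ones vanishes on it. So there is an integer
$d$ such that, near each point of a dense set, $L$ satisfies a
non-trivial polynomial equation $R(F,L(F))=0$ of degree at most $d$.

For $F\in U$, let $\mathfrak p_F$ consist of the polynomials $R$ for
which $R(\cdot,L(\cdot))$ vanishes to infinite order at $F$. This ideal
is prime, since formal power series form a domain. It contains no
non-zero polynomial that is independent of the last variable. Hence it
is zero or is generated by one irreducible polynomial $R_F$. Its part
$\mathfrak p_F^e$ of degree at most $e$ is the kernel of the $r$-jet
map at $F$ for some finite $r$. So $\dim\mathfrak p_F^e$ is upper
semicontinuous in $F$. It follows that $\mathfrak p_F^d\ne0$ for all
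$F\in U$.

Let $e$ be the largest degree of any $R_F$, and let $F_0$ be a point
where it is attained. Then $\dim\mathfrak p^e_F\ge1$ everywhere, with
equality at $F_0$. Near $F_0$, the space $\mathfrak p_F^e$ is therefore
the one-dimensional kernel of a jet map of fixed order, and it has a
generator $R_F$ that depends smoothly on $F$. Differentiating the
identities that express $R_F\in\mathfrak p_F$ shows that the
derivatives of $F\mapsto R_F$ also lie in $\mathfrak p_F^e$. So this
line is constant near $F_0$. The argument applies at every point of the
closed set $\{F:R_{F_0}\in\mathfrak p_F\}$, because $R_{F_0}$ is
irreducible. That set is thus open, and $R_{F_0}(F,L(F))=0$ on $U$. A
continuous solution of such an equation on a ball is semialgebraic, and
a $C^\infty$ semialgebraic function is analytic
\cite[Proposition 8.1.8]{BCR}.

Finally, let $K$ represent $L$ on a non-empty open set. Choose a point
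of this set at which $K$ contains a frame and the analytic family of
maps $M\mapsto Z(F)M\bmod K$ has maximal rank. By Cramer's rule there
is an analytic $M(F)$ on $U$ that is invertible at this point and has
$Z(F)M(F)\in K$. Then $\det M\ne0$ on a dense open set.
\end{proof}

\begin{example}\label{ex:disc}
Let $K$ be the graph of a self-adjoint operator $A$ on $V$. For
$x=((1,0),F,(\frac12\ip FF,L))$ and $\lambda$ outside the spectrum of
$A$, put
\[
 v=(A-\lambda)^{-1}x,\qquad \varphi(F,L,\lambda)=\ip xv .
\]
We have $\ip xx=0$ and $\partial_\lambda\varphi=\ip vv$. So the element
$(v,Av)=(v,x+\lambda v)$ of $K$ is null exactly when
\begin{equation}\label{eq:disc}
 \varphi=\partial_\lambda\varphi=0 .
\end{equation}
Its matrix $M$ is invertible exactly when $\partial_L\varphi\ne0$. If
$L(F),\lambda(F)$ is a smooth solution of \eqref{eq:disc} with
$\partial_L\varphi\ne0$, then $K$ represents $L$.
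\end{example}

\section{Non-dissipative media that are completely exceptional}

We can now state the classification. Its hypothesis holds for every
medium of positive energy.

\begin{theorem}\label{thm:main}
Let $L$ be a medium on $U$ such that no $\kappa_F$ has a real
eigenvalue. The following are equivalent.
\begin{enumerate}
\item $L$ is exceptional.
\item For all $F$ in a dense open subset of $U$, every polarisation at
$F$ is tangent to a travelling wave through $F$.
\item $L$ is represented by a Lagrangian subspace $K\subset V^2$.
\end{enumerate}
When these hold, $L$ is real analytic and algebraic. If in addition
$\kappa_{F_0}$ is birefringent for some $F_0$, then $K$ is unique up to
$K\mapsto Kh$ with $h\in GL_2(\R)$. After normalising at $F_0$, we then
have $L=L_\Phi$ near $0$ for exactly one quadratic form $\Phi$.
\end{theorem}

\begin{proof}
\textbf{(ii) implies (i).}
Let $\gamma$ be a travelling wave with $\gamma'(0)=f$. At $0$, the forms
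\[
 f,\qquad\kappa f,\qquad\gamma'',\qquad D^2G(f,f)+\kappa\gamma''
\]
are all divisible by $\xi$, so they are mutually orthogonal. Hence
$D^3L(f,f,f)=\ip f{D^2G(f,f)}=-\ip{\kappa f}{\gamma''}=0$.

\textbf{(iii) implies (i).}
This step needs no assumption on $\kappa$. Let $z=ZM\in K$ be a smooth
frame near $F$, and let $f$ be a polarisation at $F$. Replacing $K$ by
some $Kh$, we may assume that $M(F)=I$. Denoting derivatives along the
line $F+\tau f$ by primes, we have at $F$
\[
 z'=Z'+ZM',\qquad z''=Z''+2Z'M'+ZM'' .
\]
By \eqref{eq:Z}, the matrices $[Z,Z]$, $[Z,Z']$ and
$[Z,Z'']=-[Z',Z']$ vanish there. Since $z',z''\in K$,
\[
 0=\omega(z',z'')=\omega(Z',Z'')=\ip f{D^2G(f,f)} .
\]

\smallskip
For the rest of the proof we assume (i). Let $U_1$ be the open set
where $\kappa_F$ is birefringent, and let $U_2$ be the interior of its
complement. Their union is dense. We first prove the following for
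every $F_0\in U_1\cup U_2$.
\begin{itemize}
\item[$(*)$] Some Lagrangian subspace $K$ contains a smooth frame
$z(F)$ for $F$ near $F_0$, and every null element of $K$ near $z(F_0)$
is a frame.
\end{itemize}

\textbf{Birefringent points.}
Normalise at $F_0\in U_1$. The tensor $\kappa_0$ is regular by
Proposition \ref{prop:reg}. By Proposition \ref{prop:ideal}(i), we can
choose finitely many simple polarisations $f_1,\dots,f_r$ such that a
cubic vanishing at all of them lies in $\mathcal I$. By the implicit
function theorem, each $f_i$ extends to a polarisation $f_i(\kappa)$
that depends smoothly on $\kappa$ near $\kappa_0$. By continuity, every
exceptional medium with Hessian $\kappa_0$ at $0$ satisfies
\begin{equation}\label{eq:pde}
 D^3L_F\bigl(f_i(\kappa_F),f_i(\kappa_F),f_i(\kappa_F)\bigr)=0,
 \qquad i=1,\dots,r,
\end{equation}
for all small $F$. This applies to $L$. By the previous step it also
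applies to every $L_{\kappa_0,a,b}$.

The cubic Taylor term of $L$ lies in $\mathcal I$, so it equals
$\frac12\tr(a(F)Q(F))$ for a unique $a$. By Proposition
\ref{prop:family}, $L$ and $L_{\kappa_0,a,0}$ agree to third order.
Differentiating \eqref{eq:pde} once expresses $D^4L(v,f_i,f_i,f_i)$ in
terms of $D^2L$ and $D^3L$, for every $v\in W$. So all first
derivatives of the quartic term of $L-L_{\kappa_0,a,0}$ lie in
$\mathcal I$. By Proposition \ref{prop:ideal}(ii), this term equals
$\frac14b(Q(F))$ for a unique $b$. Thus $L$ agrees to fourth order with
exactly one $L_\Phi$.

Differentiating \eqref{eq:pde} twice expresses all the numbers
$D^5L(v,v',f_i,f_i,f_i)$ as smooth functions of $D^2L$, $D^3L$ and
$D^4L$. By Proposition \ref{prop:ideal}(iii), the linear map that takes
$D^5L$ to these numbers is injective for $\kappa=\kappa_0$. It
therefore has a left inverse that depends smoothly on $\kappa$ near
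$\kappa_0$. So near $0$, both $L$ and $L_\Phi$ solve one system
\[
 D^5L=\Psi(D^2L,D^3L,D^4L)
\]
with $\Psi$ smooth. Along each ray from $0$ this is an ordinary
differential equation for the $4$-jet. Hence $L=L_\Phi$ near $0$, and
$(*)$ holds with $K=K_\Phi$.

\textbf{Points without birefringence.}
On $U_2$ we have $W_\C=\mathcal D\oplus\bar{\mathcal D}$, where
$\mathcal D=\ker(\kappa-\lambda)$ and $\lambda$ is a smooth function
with $\im\lambda>0$. Differentiate $\kappa u=\lambda u$ for a section
$u$ of $\mathcal D$, and pair the result with $u'\in\mathcal D$. This
gives
\begin{equation}\label{eq:eig}
 D^3L(v,u,u')=d\lambda(v)\ip u{u'},\qquad
 v\in W_\C,\quad u,u'\in\mathcal D .
\end{equation}
Since $D^3L$ is symmetric and $\mathcal D$ is non-degenerate, we get
$d\lambda(v)u=d\lambda(u)v$ for $u,v\in\mathcal D$. So $d\lambda$
vanishes on $\mathcal D$.

Let $k=y-\lambda x$, where $Z=(x,y)$. The definition of $Z$ gives
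$dy(v)=dx(\kappa v)$, and therefore
\[
 dk(v)=dx((\kappa-\lambda)v)-d\lambda(v)x .
\]
Thus $dk$ vanishes on $\mathcal D$ and is injective on
$\bar{\mathcal D}$. Choose three components $\zeta_1,\zeta_2,\zeta_3$
of $k$ whose differentials span the annihilator of $\mathcal D$ near
$F_0$. They map a neighbourhood of $F_0$ diffeomorphically onto a ball
in $\C^3$, and $k$ is holomorphic in these coordinates. The function
$\ip{k(\zeta)}{\overline{k(\zeta')}}$ is holomorphic in $\zeta$ and
antiholomorphic in $\zeta'$. It vanishes for $\zeta=\zeta'$ by
\eqref{eq:Z}, so it vanishes identically. Hence the span
$E\subset V_\C$ of the values of $k$ is orthogonal to $\bar E$. In
particular $\dim E\le5$.

At $F_0$, the vector $k$ and the space $dk(\bar{\mathcal D})$ span a
four-dimensional subspace of $E$ orthogonal to $k$. For
$v\in\bar{\mathcal D}$ we have
$\ip{dk(v)}{dk(v)}=(\bar\lambda-\lambda)^2\ip vv$. So
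$\ip k{\partial^2k}=-\ip{\partial k}{\partial k}\ne0$ for a suitable
holomorphic derivative $\partial$. It follows that $\dim E=5$, and that
$k(F_0)$ is a smooth point of the cone $\{e\in E:\ip ee=0\}$. Let
\[
 K=\{(\re e,\im e):e\in E\}.
\]
On $K$ we have $\omega=\im\ip{\bar e}{e'}=0$, so $K$ is Lagrangian. Its
null elements correspond to the points of the cone. The cone has
complex dimension $4$, so near $k(F_0)$ it is parametrised by the
immersion $(c,\zeta)\mapsto c\,k(\zeta)$. The real and imaginary parts
of $c\,k$ form a frame, because $\lambda$ is not real. This proves
$(*)$.

\textbf{(i) implies (ii) and (iii).}
Statement (iii), analyticity and algebraicity follow from $(*)$ and
Proposition \ref{prop:glue}. For (ii), let $f$ be a polarisation at
$F_0\in U_1\cup U_2$, with covector $\xi$. In $(*)$ we may assume that
$z=ZM$ with $M(F_0)=I$. At $F_0$, the element $z'=dz(f)$ of $K$ has
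$[z,z']=[z',z']=0$ by \eqref{eq:Z}. So the line $z+\tau z'$ consists of
null elements, and these are frames for small $\tau$. By
\eqref{eq:read}, the corresponding fields are
\[
 (F,G)=(F_0,G(F_0))+\tau\,(f,\kappa f)(I+\tau M')^{-1}.
\]
Both components of the last term are divisible by $\xi$. So this is a
travelling wave, and its tangent at $F_0$ is $f$.

\textbf{Uniqueness.}
Suppose that $U_1\ne\emptyset$ and that $K$ and $K'$ represent $L$.
Normalise at a point of $U_1$ near which both contain smooth frames.
After acting on each subspace by $GL_2(\R)$, we may assume that both
frames equal $z_0$ at $0$. All elements of $K$ then have the form
\eqref{eq:chart}. Along the frame,
\[
 t=1+O(|F|),\qquad u=F+O(|F|^2),\qquad n=\tfrac12Q(F)+O(|F|^3).
\]
The $Q_j$ are linearly independent, so these are ten linearly
independent functions of $F$. Hence the frames span $K$, and $(t,u,n)$
are linear coordinates on $K$. Since $z_0\in K$, the components $v,m$
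depend only on $(u,n)$. By \eqref{eq:omega}, $K=K_\Phi$ for some
$\Phi$, and then $L=L_\Phi$ near $0$. In the same way $K'=K_{\Phi'}$
and $L=L_{\Phi'}$. We showed above that this forces $\Phi=\Phi'$.
\end{proof}

The form $\Phi$ has $21+18+6=45$ coefficients. With the values of $L$
and $G$ at $F_0$, this makes $52$ parameters. The number agrees with
the dimension $55$ of the Lagrangian Grassmannian of $V^2$ minus the
dimension of $PGL_2(\R)$.

The step on birefringent points used only that $\kappa_0$ is regular.
This also holds whenever $\kappa_0$ has six distinct eigenvalues, real
or not, and at least one polarisation. Indeed, $Y$ is then the cone
over a smooth complete intersection surface, which is irreducible. So
the local classification by the media $L_\Phi$ is valid in that case
too.

The theorem also shows that small jumps are never shocks. Suppose that
$F$ and $F'$ are close to a point of $U_1\cup U_2$ and satisfy the jump
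conditions $\xi\wedge(F'-F)=\xi\wedge(G'-G)=0$. Here primes denote
values at $F'$. Then $[Z'-Z,Z'-Z]=0$, so $[Z,Z']=sJ$ for some $s$. Take
frames $z=ZM$ and $z'=Z'M'$ as in $(*)$, with $M,M'$ close to $I$. Then
$0=\omega(z,z')$ is $s$ times a number close to $2$, so $s=0$. The
segment from $z$ to $z'$ is therefore null, and as above it gives a
travelling wave from $F$ to $F'$. The jump is thus a limit of smooth
solutions.

In the rest of the paper, $L$ is a medium such that no $\kappa_F$ has a
real eigenvalue and some $\kappa_F$ is birefringent. If $L$ is
exceptional, the proof shows that $(*)$ holds with the subspace $K$ at
every birefringent point, and that the frames in $K$ over any non-empty
open set span $K$.

\subsection{Lorentz invariant media}
Let $*$ be the Hodge star of a constant Lorentz metric, and put
$S=\frac12\ip F{*F}$ and $P=\frac12\ip FF$. The Lorentz group acts on
$V=W\oplus V_4$, trivially on $V_4=\R^2\oplus\R^2$. We call $L$
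\emph{Lorentz invariant} if it is locally constant along the orbits.
Elements of $V_4^2$ are written as $(M,N)$.

\begin{corollary}\label{cor:lor}
The medium $L$ is exceptional and Lorentz invariant if and only if it is
represented by
\begin{equation}\label{eq:split}
 K=\{(u,*u):u\in W\}\oplus K_4
\end{equation}
for a four-dimensional subspace $K_4\subset V_4^2$ on which $\omega$
vanishes. In that case, with $\varepsilon=(1,i)^t$,
\[
 L=(NM^{-1})_{21},\qquad
 P+iS=\frac{(M_{22}+iM_{21})^2}{2(\det M)^2}\,
 \varepsilon^tM^tN\varepsilon ,
\]
where $(M,N)$ lies on the quadric $\tr(M^tN)=0$ in $K_4$.
\end{corollary}

\begin{proof}
Suppose that $L$ is exceptional and invariant. By uniqueness, each
Lorentz transformation $g$ near the identity satisfies $gK=Kh$ for some
$h$. So the Lie algebra of the stabiliser of $K$ in
$SO(3,1)\times GL_2(\R)$ maps onto $\mathfrak{so}(3,1)$. By Levi's
theorem it contains the graph of a homomorphism
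$\mathfrak{so}(3,1)\to\mathfrak{gl}_2(\R)$. This homomorphism is zero,
since $\mathfrak{so}(3,1)$ is simple of dimension $6$. Thus $K$ is
invariant, and it is a direct sum of Lagrangian subspaces of $W^2$ and
$V_4^2$.

The representation $W$ is irreducible with commutant $\R[*]$. So the
first summand is $\{(\sigma_1u,\sigma_2u)\}$ for some
$\sigma_1,\sigma_2\in\R[*]$. If these were linearly dependent over
$\R$, then $G$ would be a scalar multiple of $F$ on an open set. There
$\kappa$ would be a scalar plus a map of rank at most one, and would
have a real eigenvalue. So $GL_2(\R)$ brings $(\sigma_1,\sigma_2)$ to
$(1,*)$.

Conversely, \eqref{eq:split} is invariant. By $(*)$, $L$ is invariant
near a birefringent point, and hence everywhere by analyticity. The
null condition in \eqref{eq:split} reads
\begin{equation}\label{eq:nullL}
 \tr(M^tN)=0,\qquad \ip uu+i\ip u{*u}=\varepsilon^tM^tN\varepsilon .
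\end{equation}
The formulas follow, since \eqref{eq:read} gives
$F=(M_{22}u-M_{21}{*u})/\det M$.
\end{proof}

The subspace $K_4$ has ten parameters, and a rotation acting from the
right removes one. So these media form a nine-parameter family.

\subsection{Duality invariant media}
A medium is \emph{duality invariant} if $\ip FF+\ip GG=0$ \cite{GR}.

\begin{corollary}\label{cor:dual}
The medium $L$ is exceptional, Lorentz invariant and duality invariant
if and only if
\begin{equation}\label{eq:mm}
 \beta(L^2+P^2)+2cL+\gamma=(1+\Delta)S\pm(1-\Delta)\sqrt{S^2+P^2}
\end{equation}
for real constants $\beta,c,\gamma$ with
$\Delta:=c^2-\beta\gamma\ne1$.
\end{corollary}

\begin{proof}
Suppose that $L$ has the three properties, and let $K_4$ be as in
\eqref{eq:split}. For $z=(M,N)\in K_4$, put $Jz=(JM,JN)$ and
\[
 \rho(z)=\tr(M^tN)=-\tfrac12\omega(z,zJ),\qquad
 \rho'(z)=\tr(N\operatorname{adj}M)=-\tfrac12\omega(z,Jz).
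\]
Consider the $7$-manifold of frames in $K$ near a frame at a
birefringent point $F\ne0$. The map $u\mapsto\ip uu+i\ip u{*u}$ is a
submersion for $u\ne0$. By \eqref{eq:nullL}, these frames therefore
project onto a three-dimensional open piece of $\{\rho=0\}$. Every
non-empty open part of this piece spans $K_4$. Hence $\rho$ has rank at
least $3$, and the piece is Zariski dense in the irreducible quadric
$\rho=0$. Duality invariance says that $\rho'$ vanishes on it. So
$\rho'=\sigma\rho$ for some $\sigma\in\R$.

Let $Tz=Jz-\sigma zJ$. Rotations from either side preserve $\omega$, so
the form $\omega(z,Tz')$ is symmetric. It vanishes on $K_4$, and so
$TK_4\subset K_4$. Suppose that $\sigma\ne0$. Since
$T^2z=-(1+\sigma^2)z-2\sigma JzJ$, the space $K_4$ is invariant under
the symplectic involution $z\mapsto JzJ$. It splits into two
eigenplanes, which are orthogonal for $\rho$. On these planes $Tz$
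equals $(1-\sigma)zJ$ and $-(1+\sigma)zJ$. So at least one of them is
invariant under $z\mapsto zJ$, and $\rho$ vanishes on it. Then $\rho$
has rank at most $2$, a contradiction.

Thus $\sigma=0$ and $JK_4=K_4$. Identifying each copy of $\R^2$ with
$\C$, we have $V_4=\C^2$, and $K_4$ is a complex plane. Suppose that
$K_4$ contained a non-zero element $(v\cos\theta,v\sin\theta)$ for
every $\theta$. Any three of these are linearly dependent, which forces
the vectors $v$ to be proportional. Then $K_4=(\C v)^2$ with $v$ null,
and $\rho=0$. So this cannot happen, and after a rotation from the
right, $K_4$ is the graph of a complex linear self-adjoint operator
$A_4$. Its characteristic polynomial is a real binary quadratic form.
A further rotation makes this form diagonal with non-zero leading
coefficient. Then $A_4$ is trace-free, and so
\[
 A_4=\begin{pmatrix}ic&\beta\\ \gamma&-ic\end{pmatrix},\qquad
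 \beta,c,\gamma\in\R,\qquad A_4^2=-\Delta .
\]
Rotations fix the first summand of \eqref{eq:split}, so $K$ is the
graph of $A=*\oplus A_4$. The component of $x$ in $V_4$ is $(1,P+iL)$.
If $H$ denotes the left side of \eqref{eq:mm}, then the function in
Example \ref{ex:disc} is
\[
 \varphi=\frac{H+2\lambda P}{\lambda^2+\Delta}
 -\frac{2S+2\lambda P}{\lambda^2+1}
 =\frac{(H-2S)\lambda^2+2(1-\Delta)P\lambda+H-2\Delta S}
 {(\lambda^2+\Delta)(\lambda^2+1)} .
\]

The frames span the graph $K$, so on some open set they have
$M_{21}\ne0$. There $x=(A-\lambda)v$ for a frame $(v,Av)$ and a real
function $\lambda$. This function is not an eigenvalue of $A$
throughout an open set. Otherwise $(1,P+iL)$ would stay in one complex
line, and $P$ would be constant. So \eqref{eq:disc} holds on an open
set, and the numerator of $\varphi$ has zero discriminant:
\[
 (H-2S)(H-2\Delta S)=(1-\Delta)^2P^2 .
\]
By analyticity this holds on $U$, and it is \eqref{eq:mm}. For
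$\Delta=1$ it gives the Maxwell and Born--Infeld Lagrangians, which are
not birefringent \cite{Bo70,RT}.

Conversely, suppose that \eqref{eq:mm} holds with $\Delta\ne1$. Where
$P\ne0$, the numerator of $\varphi$ has the double zero
$\lambda=P/(S\mp\sqrt{S^2+P^2})$. Neither $\lambda$ nor $L$ is constant
on an open set, and $(\beta,c)\ne(0,0)$. So on a dense open set we have
$\lambda^2+\Delta\ne0$ and $\partial_L\varphi\ne0$. By Example
\ref{ex:disc}, the graph of $*\oplus A_4$ represents $L$. It has the
form \eqref{eq:split}, and $\rho'=0$ because $JK_4=K_4$.
\end{proof}

Let $\Delta>0$ and put
$L_0=S\cosh\vartheta+\sqrt{S^2+P^2}\,\sinh\vartheta$, where
$e^{2\vartheta}=\Delta^{\mp1}$. Up to sign and an additive constant,
the solutions of \eqref{eq:mm} are $L_0$ when $\beta=0$, and
\[
 \sqrt{T_0^2-2T_0L_0-P^2},\qquad T_0=-\sqrt\Delta/\beta,
\]
when $\beta\ne0$. These are the ModMax Lagrangian and its Born--Infeld
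deformation \cite{BLST,BLST2}.

\subsection{Media with a double light cone}
For a tensor $\kappa$ without real eigenvalues, the normal forms and
factorisations in \cite[Theorem 2.1]{Dahl} show the following. The
Fresnel surface is a union of two distinct light cones exactly when
$\kappa$ has a two-dimensional complex eigenspace. There is a similar
criterion for $K$. Put $E_\lambda=\{v\in V_\C:(v,\lambda v)\in K_\C\}$.

\begin{corollary}
Let $L$ be exceptional. If its Fresnel surface is a double light cone
for all $F$ in a non-empty open set, then $\dim E_\lambda=3$ for some
non-real $\lambda$. Conversely, this condition implies that the Fresnel
surface is a double light cone at every birefringent point.
\end{corollary}

\begin{proof}
The condition on $K$ is invariant under $O(V)$ and $GL_2(\R)$. So we
may normalise at any birefringent point and take $K=K_\Phi$. Let
$E_\lambda'$ be the subspace of $E_\lambda$ orthogonal to $x(0)$ and
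$y(0)$. It has codimension at most one, because
$\omega(z_0,(v,\lambda v))=0$. By \eqref{eq:chart}, a vector $(p,u,0)$
lies in $E_\lambda'$ exactly when $\kappa u=\lambda u$ and
$(p,\lambda p)=tI-a(u)J$ for some $t$. Apply the last equation to
$(-\lambda,1)^t$. This shows that $(p,u,0)\mapsto u$ maps $E_\lambda'$
isomorphically onto
\[
 \{u\in\ker(\kappa-\lambda):a_\lambda(u)=0\},\qquad
 a_\lambda(u)=(1,\lambda)\,a(u)\,(1,\lambda)^t .
\]
This proves the converse statement. It also shows that
$\dim E_\lambda\le3$, and that $\dim E_\lambda\ge2$ for only finitely
many $\lambda$.

Now suppose that $\mathcal D=\ker(\kappa-\lambda)$ is two-dimensional
on an open set. After shrinking the set, $\lambda$ and $\mathcal D$ are
smooth, and \eqref{eq:eig} holds. Normalise at any of its points. For
$u\in\mathcal D$, Proposition \ref{prop:family} gives
\[
 d\lambda(v)\ip uu=D^3L(v,u,u)
 =a_\lambda(v)\ip uu+2a_\lambda(u)\ip uv .
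\]
So $a_\lambda(u)u$ is a multiple of one fixed vector for all
$u\in\mathcal D$. Hence $a_\lambda$ vanishes on $\mathcal D$, and
$\dim E_\lambda'=2$.

We return to one fixed $K$. For every $F$ in the open set, one of
finitely many spaces $E_\mu$, with $\mu$ non-real, contains a plane
orthogonal to $x(F)$ and $y(F)$. If all these spaces had dimension two,
then one of them would be orthogonal to $x(F)$ and $y(F)$ throughout a
smaller open set. But at a normalised point, $x$, $y$ and the first two
derivatives of $x$ span $V$, since $Q_0$ and $Q_1$ are independent.
This is a contradiction.
\end{proof}

Suppose that the form on the three-dimensional space $E_\lambda$ is
non-degenerate. We may take $\lambda=i$. Since $K$ is Lagrangian, $E_i$
is orthogonal to $E_{-i}$. The real points of $E_i\oplus E_{-i}$ then
form a subspace with a complex structure, isometric to $(W,*)$. By
Witt's theorem, an element of $O(5,5)$ brings $K$ to the form
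\eqref{eq:split}. In this sense, such a medium has a hidden Lorentz
symmetry, although no metric was assumed.

\end{document}
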